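\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DA}{\mathcal{D}(A)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On posterior consistency for the $2D$ Navier-Stokes equations:\\
a proof without tests or entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nickl and Titi that Bayesian data
assimilation for the periodic two-dimensional Navier-Stokes equations, with a
rescaled Gaussian prior on the initial condition, is consistent. The general
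theory of posterior contraction is replaced by one explicit Gaussian integral,
the variance of a sum of independent vectors in a Hilbert space, and the
inequalities of Jensen and Markov. The required stability estimates are proved
in full. Under the original hypotheses we obtain one bound for the posterior
mean square error, which implies all assertions of the theorem, with the rate
$1/\log N$ in place of $1/\sqrt{\log N}$.
\end{abstract}

\section{Introduction}

Bayesian methods for inverse problems governed by partial differential
equations can now be justified in many non-linear models; see the monograph
\cite{N23}. A basic example from data assimilation \cite{CDRS09} concerns a
viscous incompressible fluid on the two-dimensional torus, whose velocity
$u=u_\theta$ solves
\begin{equation}\label{ns}
\dot u+\nu Au+B(u,u)=f,\qquad u(0)=\theta .
\end{equation}
The initial state $\theta$ is unknown and receives a Gaussian prior, which is
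updated with $N$ noisy point values of $u_\theta$. Nickl and Titi
\cite[Theorem 3]{NT24} proved that the posterior distribution and its mean
recover the true initial state, and with it the whole trajectory, at the rate
$1/\sqrt{\log N}$, even if nothing is observed near time zero.

Their proof combines an $H^2$ estimate for the flow and a quantitative form of
the backward uniqueness theorem of Bardos and Tartar \cite{BT73} with the
general contraction theory of \cite{MNP21,N23}. That theory carries most of the
weight. It constructs Hellinger tests on sieves of controlled metric entropy,
and uses small ball estimates and the isoperimetric inequality for Gaussian
measures. A further argument is needed for the posterior mean. Later work on
this model also proceeds through tests. Konen and Nickl \cite{KN25}, who obtain
much finer results when measurements start at time zero, begin from the same
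contraction theorem. Seizilles and Siebel \cite{SS26} build tests from penalised
likelihood estimators to allow for misspecification, and Jambhale \cite{J26}
builds them from wavelet estimators to allow for dependent errors.

We show here that the theorem of \cite{NT24} needs none of this machinery.
The inverse problem has a logarithmic modulus of continuity, so any polynomial
rate for the observed velocity field is as good as the optimal one. The crude
rate $N^{-1/4}$ can be had in three steps.
\begin{itemize}
\item[a)] If the non-linear term in (\ref{ns}) is read as a forcing of the heat
equation, all trajectories lie in a Hilbert space on which point evaluations are
bounded. The log-likelihood is a quadratic function on this space, and a
variance computation controls it uniformly on balls.
\item[b)] The Lipschitz constant of the flow depends on only one of the two
solutions being compared. The normalising constant of the posterior can
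therefore be compared, without truncation, with an explicit Gaussian integral.
\item[c)] Given b), one posterior exponential moment shows that posterior draws
are bounded in $H^2$ and fit the data almost as well as the truth. It also
controls the posterior mean.
\end{itemize}

The individual devices have precedents; our contribution is the way they combine
in this non-linear problem. The Hilbert-Schmidt bound in a) is standard in
kernel learning \cite{SZ07}. The use of Jensen's inequality in b) goes back to
work on the information risk of Bayes mixtures \cite{HO97,B98}, and the
resulting log-determinant is familiar from linear Gaussian process regression
\cite{SKF08}. Posterior rates were derived from uniform bounds on likelihood
ratios in \cite{SW01}, and from information inequalities in \cite{Z06}. That
rescaling the prior keeps the posterior in a fixed ball is an idea of
\cite{MNP21}. Our backward estimate is the Dirichlet quotient computation of
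\cite{BT73,G86}, written as the invariance of a cone, as is customary for
inertial manifolds \cite{CFNT89}. In this form one need not know beforehand that
two solutions never meet.

We quote only textbook facts, each stated where it is first needed: the
existence of strong solutions and the orthogonality relations for $B$, Sobolev
imbeddings, Fernique's theorem and the Karhunen-Lo\`eve expansion. Subsection
\ref{sec:pde} states the analytical results and Subsection \ref{sec:stat} the
consistency theorem. Section \ref{sec:proofs} contains all proofs.

\section{Main results}

\subsection{Forward and backward estimates for the flow}\label{sec:pde}

Let $\Omega=[0,2\pi]^2$ with periodic boundary conditions, and write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\Omega)^2$. Let $H$ be the subspace of divergence free fields of mean zero,
$P$ the orthogonal projection onto $H$, and $V=H\cap H^1(\Omega)^2$. The Stokes
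operator is $A=-\Delta$ on $\DA=H\cap H^2(\Omega)^2$. We put
$\|u\|_V=\|A^{1/2}u\|$ and use $\|Au\|\simeq\|u\|_{H^2}$ as the norm of $\DA$.
After normalisation, the fields $k^\perp\cos(k\cdot x)$ and
$k^\perp\sin(k\cdot x)$, with one $k$ from each pair
$\pm k\in\mathbb Z^2\setminus\{0\}$, form an orthonormal basis $(e_j)_{j\ge1}$
of $H$ such that
\[
Ae_j=\lambda_je_j,\qquad 1=\lambda_1\le\lambda_2\le\cdots,\qquad
\lambda_j\simeq j,\qquad \sup_{x}|e_j(x)|\le1 .
\]
In particular $\|u\|\le\|u\|_V\le\|Au\|$. For $u,v\in\DA$ the bilinear term
$B(u,v)=P[(u\cdot\nabla)v]$ satisfies the classical identities \cite{CF88,R01}
\begin{equation}\label{orth}
\langle B(u,v),v\rangle=0,\qquad \langle B(u,u),Au\rangle=0 .
\end{equation}
H\"older's inequality and the imbeddings $H^2\subset L^\infty$,
$H^1\subset L^4$ give
\begin{equation}\label{bil}
\|B(u,v)\|\le c_0\min\big\{\|Au\|\,\|v\|_V,\ \|u\|_V\|Av\|\big\}.
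\end{equation}

Fix $\nu>0$, $f\in V$ and $T>0$. For every $\theta\in V$, equation (\ref{ns})
has a unique solution $u=u_\theta\in C([0,T],V)\cap L^2((0,T),\DA)$ with
$\dot u\in L^2((0,T),H)$; see \cite[Chapter 9]{R01}. For any $u$ of this
regularity, $\|u\|^2$ and $\|u\|_V^2$ are absolutely continuous in time, with
derivatives $2\langle\dot u,u\rangle$ and $2\langle\dot u,Au\rangle$.

Let $\F$ be the space of fields $w(t,x)=\sum_jw_j(t)e_j(x)$, $w_j\in H^1(0,T)$,
for which
\begin{equation}\label{Fnorm}
\|w\|_\F^2=\|Aw(0)\|^2+\int_0^T\big\|A^{1/4}(\dot w+\nu Aw)\big\|^2dt
\end{equation}
is finite, the norms being computed coefficientwise. It is a separable Hilbert
space, since $w\mapsto(w(0),\dot w+\nu Aw)$ maps it isometrically onto
$\DA\times L^2((0,T),\mathcal D(A^{1/4}))$.

\begin{proposition}\label{prop:fwd}
A) For $\theta\in V$ and $0\le t\le T$,
\begin{equation}\label{enst}
\|u_\theta(t)\|_V^2+\nu\int_0^t\|Au_\theta(r)\|^2dr
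\le\|\theta\|_V^2+T\|f\|^2/\nu .
\end{equation}

B) If $\|\theta_0\|_V\le U$, there is $K=K(U,\nu,T,\|f\|)$ such that for
\emph{all} $\theta\in V$,
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|u_\theta(t)-u_{\theta_0}(t)\|\le K\|\theta-\theta_0\| .
\end{equation}

C) The series defining any $w\in\F$ converges uniformly on $[0,T]\times\Omega$.
There is $C=C(\nu,T,\|f\|_V)$ such that for $w\in\F$ and $\theta\in\DA$,
\begin{equation}\label{Fbd}
\sup_{t,x}|w(t,x)|\le C\|w\|_\F,\qquad
\|u_\theta\|_\F\le C(1+\|A\theta\|^2).
\end{equation}
\end{proposition}

By B) and C), the map $(\theta,t,x)\mapsto u_\theta(t,x)$ on
$\DA\times[0,T]\times\Omega$ is a pointwise limit of continuous partial sums,
hence Borel measurable. We next bound the initial state in terms of a later one.

\begin{theorem}\label{thm:stab}
Let $\theta\ne\theta_0$ in $V$ satisfy $\|\theta\|_V+\|\theta_0\|_V\le U$. Put
$w=u_\theta-u_{\theta_0}$ and $\rho_0=\|w(0)\|_V^2/\|w(0)\|^2$. There are
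constants $c,c_1$, depending only on $U,\nu,T,\|f\|$, such that the following
hold for all $t\in[0,T]$.

\smallskip
A) $\|w(0)\|\le e^{c\rho_0}\|w(t)\|$.

\smallskip
B) $\|w(t)\|<c_1$ and
$\|w(0)\|\le c_1\big(\log(c_1/\|w(t)\|)\big)^{-1/2}$.

\smallskip
C) If $w(0)\in\DA$ and $\|Aw(0)\|\le M$, then
$\|w(0)\|\log(1/\|w(t)\|)\le1+cM$.
\end{theorem}

\begin{remark}[The original stability theorem]
Parts A) and B) are the two estimates of \cite[Theorem 1]{NT24}. The constant
$c_P$ there has to be read as a bound for $\rho_0$, as in its proof, rather than
for $\sqrt{\rho_0}$. Indeed, for $f=0$, $\theta_0=0$ and
$\theta=\lambda_j^{-1/2}e_j$ one has $\rho_0=\lambda_j$ and
$w(t)=e^{-\nu\lambda_jt}\theta$. The statistical argument below uses Part C).
\end{remark}

\subsection{Consistency of the posterior distribution}\label{sec:stat}

The data $Z^{(N)}=(Y_i,t_i,X_i)_{i=1}^N$, with law $P_\theta^N$, are
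\begin{equation}\label{model}
Y_i=u_\theta(t_i,X_i)+\varepsilon_i,\qquad i=1,\dots,N .
\end{equation}
Here $\varepsilon_i\sim N(0,I_{\R^2})$, the $X_i$ are uniform on $\Omega$, the
$t_i$ have law $\mu$, and all these variables are independent. We allow any
probability measure $\mu$ on $[0,T]$. The two designs of \cite{NT24} are the
uniform law on $(T_0,T]$, $0\le T_0<T$, and the point mass at $T$. The
hypothesis on the prior is that of \cite{NT24}.

\begin{condition}\label{cond}
$\Pi'$ is a centred Gaussian Borel probability measure on $\DA$ whose
reproducing kernel Hilbert space $\HH$ imbeds continuously into
$V\cap H^\alpha(\Omega)^2$ for some $\alpha\ge2$. The prior $\Pi=\Pi_N$ is the
law of $\theta'/\sqrt s$, where
\[
\theta'\sim\Pi',\qquad s=s_N=N^{1/(\alpha+1)} .
\]
\end{condition}

The posterior distribution is
\[
d\Pi(\theta|Z^{(N)})\propto e^{\ell_N(\theta)}d\Pi(\theta),\qquad
\ell_N(\theta)=-\frac12\sum_{i=1}^N|Y_i-u_\theta(t_i,X_i)|^2 .
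\]
As $0<e^{\ell_N}\le1$, it is well defined, and its mean
$\bar\theta_N=E^\Pi[\theta|Z^{(N)}]$ exists as a Bochner integral in $\DA$.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and let $U>0$ and $T_p\ge T$. For every $\delta>0$
there are $C$ and $N_0$ such that, whenever $N\ge N_0$ and
$\|\theta_0\|_\HH\le U$,
\begin{equation}\label{mse}
P_{\theta_0}^N\Big(E^\Pi\big[\|\theta-\theta_0\|^2\,\big|\,Z^{(N)}\big]
\le\frac{C}{(\log N)^2}\Big)\ge1-\delta .
\end{equation}
Consequently, if $\eta_N\log N\to\infty$, then
\begin{equation}\label{contr}
\Pi\Big(\theta:\ \|\theta-\theta_0\|+\sup_{0\le t\le T_p}
\|u_\theta(t)-u_{\theta_0}(t)\|<\eta_N\ \Big|\ Z^{(N)}\Big)\to1
\end{equation}
in $P_{\theta_0}^N$-probability. Moreover
\begin{equation}\label{mean}
\|\bar\theta_N-\theta_0\|+\sup_{0\le t\le T_p}
\|u_{\bar\theta_N}(t)-u_{\theta_0}(t)\|=O_{P_{\theta_0}^N}(1/\log N).
\end{equation}
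Both statements hold uniformly in $\|\theta_0\|_\HH\le U$.
\end{theorem}

The choice $\eta_N=1/\sqrt{\log N}$ gives every assertion of
\cite[Theorem 3]{NT24}.

\begin{remark}[Rates]
The better power of the logarithm comes from the interpolation step in Theorem
\ref{thm:stab}C), which could also be inserted into the original proof. The
order $1/\log N$ is that of the lower bound in \cite[Theorem 4]{NT24}. That
bound concerns $H^2$-balls, which are larger than $\HH$-balls, so we make no
claim of minimax optimality. Our argument does not give the prediction rate
$N^{-\alpha/(2\alpha+2)}$, which is an intermediate step in \cite{NT24} and is
used again there in a separate theorem on band-limited initial conditions.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:stab}}

Write $u=u_\theta$ and $v=u_{\theta_0}$. Subtracting their equations gives
\begin{equation}\label{diff}
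\dot w+\nu Aw=g,\qquad g=-B(u,w)-B(w,v).
\end{equation}
By (\ref{bil}) we have $\|g\|\le k\|w\|_V$ with $k=c_0(\|Au\|+\|Av\|)$. By
(\ref{enst}), $\int_0^Tk^2$ is bounded in terms of $U,\nu,T,\|f\|$.

\smallskip
A) Define
\[
\kappa=\frac{k^2}{2\nu},\qquad \rho(t)=\rho_0\exp\int_0^t\kappa,\qquad
z=Aw-\rho w,\qquad q=\langle z,w\rangle=\|w\|_V^2-\rho\|w\|^2 .
\]
Since $\dot w=g-\nu z-\nu\rho w$ and
$2\langle g,z\rangle-2\nu\|z\|^2\le\|g\|^2/(2\nu)\le\kappa\|w\|_V^2$, we have
almost everywhere
\[
\dot q=2\langle\dot w,z\rangle-\kappa\rho\|w\|^2
\le\kappa\|w\|_V^2-2\nu\rho q-\kappa\rho\|w\|^2=(\kappa-2\nu\rho)q .
\]
As $q(0)=0$, Gronwall's inequality gives $q\le0$. Thus $w$ stays in the cone
$\|w\|_V^2\le\rho\|w\|^2$, and
\[
\frac12\frac{d}{dt}\|w\|^2=-\nu\|w\|_V^2+\langle g,w\rangle
\ge-(\nu+k)\|w\|_V^2\ge-(\nu+k)\rho\|w\|^2 .
\]
Integration proves A), because $\int_0^T(\nu+k)\rho\le c\rho_0$.

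\smallskip
B) Put $r=\|w(0)\|$, so that $\rho_0\le U^2/r^2$, and take
$c_1>U\max\{K,\sqrt{2c}\}$. Then $\|w(t)\|<c_1$ by (\ref{lip}). From A) and
$\log y\le y^2/2$,
\[
\log\frac{c_1}{\|w(t)\|}\le\log\frac{c_1}{r}+\frac{cU^2}{r^2}
\le\frac{c_1^2}{r^2}.
\]

C) Now $\rho_0=\langle Aw(0),w(0)\rangle/r^2\le M/r$, so A) gives
\[
\log\frac1{\|w(t)\|}\le\log\frac1r+\frac{cM}r\le\frac{1+cM}{r}.
\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:main}}

Since $\mu$ is arbitrary, we may enlarge $T$ and assume $T=T_p$. Constants $C$
may change from line to line and depend on $U,\nu,f,T,\alpha,\Pi'$, but never on
$N$, $\theta$ or $\theta_0$. Note that $\|A\theta_0\|\le C$ by Condition
\ref{cond}. Write $E$ for expectation under $P_{\theta_0}^N$. For $\theta\in\DA$
put $w_\theta=u_\theta-u_{\theta_0}$ and
\begin{align*}
R(\theta)&=\ell_N(\theta)-\ell_N(\theta_0)
=\sum_{i=1}^N\Big(\varepsilon_i\cdot w_\theta(t_i,X_i)
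-\frac12|w_\theta(t_i,X_i)|^2\Big),\\
d(\theta)^2&=E|w_\theta(t_1,X_1)|^2
=\frac1{4\pi^2}\int\|w_\theta(t)\|^2d\mu(t).
\end{align*}
Then $ER=-Nd^2/2$ and $Ee^R=1$. The posterior has $\Pi$-density $e^R/D$, where
$D=\int e^Rd\Pi$.

\begin{lemma}\label{lem:lln}
There is a random variable $\Gamma\ge0$ with $E\Gamma\le C\sqrt N$ such that,
for all $\theta\in\DA$,
\[
\Big|R(\theta)+\frac N2d(\theta)^2\Big|
\le\Gamma\big(\|w_\theta\|_\F+\|w_\theta\|_\F^2\big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda_i:\F\to\R^2$ be evaluation at $(t_i,X_i)$. By (\ref{Fbd}) its norm
is at most $C$. The operator $\Lambda_i^*\Lambda_i$ has rank at most two, so its
Hilbert-Schmidt norm is also bounded by a constant. Set
\[
S=\sum_{i=1}^N\Lambda_i^*\varepsilon_i,\qquad
W=\sum_{i=1}^N\big(\Lambda_i^*\Lambda_i-E\Lambda_i^*\Lambda_i\big).
\]
Each is a sum of $N$ independent centred vectors in a separable Hilbert space,
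with bounded second moments. Hence $E\|S\|_\F^2+E\|W\|_{HS}^2\le CN$. Since
\[
R(\theta)+\frac N2d(\theta)^2
=\langle S,w_\theta\rangle_\F-\frac12\langle Ww_\theta,w_\theta\rangle_\F,
\]
we can take $\Gamma=\|S\|_\F+\|W\|_{HS}$.
\end{proof}

\begin{lemma}\label{lem:evid}
$E(-\log D)\le Cs$.
\end{lemma}

\begin{proof}
Let $I=\int e^{-Nd^2/2}d\Pi$, and let $Q$ be the probability measure
$I^{-1}e^{-Nd^2/2}d\Pi$. By Jensen's inequality,
\[
\log D=\log I+\log\int e^{R+Nd^2/2}dQ\ge\log I+\int\Big(R+\frac N2d^2\Big)dQ .
\]
The last integral has expectation zero; Fubini's theorem applies because
$E|R|\le\sqrt Nd+Nd^2/2$ is $Q$-integrable. As $ED=1$, it follows that $\log D$
is integrable, and by (\ref{lip})
\begin{equation}\label{gauss}
E(-\log D)\le-\log I\le-\log\int e^{-NK^2\|\theta-\theta_0\|^2/2}\,d\Pi(\theta).
\end{equation}

To compute this integral we use the Karhunen-Lo\`eve expansion of $\Pi'$ in $H$
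(see \cite{Bo98}). It reads $\theta'=\sum_j\sigma_j\xi_j\varphi_j$, a finite or
infinite sum with independent $\xi_j\sim N(0,1)$, orthonormal $\varphi_j\in H$
and $\sigma_1\ge\sigma_2\ge\dots>0$. The space $\HH$ consists of the fields
$h=\sum_jh_j\varphi_j$ with $\|h\|_\HH^2=\sum_jh_j^2/\sigma_j^2<\infty$. The span
of $\varphi_1,\dots,\varphi_j$ contains an $h$ with $\|h\|=1$ that is orthogonal
to $e_1,\dots,e_{j-1}$. For this $h$, Condition \ref{cond} gives
\[
\lambda_j^\alpha\le\|A^{\alpha/2}h\|^2\le C\|h\|_\HH^2\le C/\sigma_j^2,
\qquad\text{so that}\qquad \sigma_j^2\le Cj^{-\alpha}.
\]
For $\xi\sim N(0,1)$, $b,\tau>0$ and $y\in\R$, completing the square gives
\[
-2\log Ee^{-b(\tau\xi-y)^2/2}=\log(1+b\tau^2)+\frac{by^2}{1+b\tau^2}
\le\log(1+b\tau^2)+\frac{y^2}{\tau^2}.
\]
Apply this to each coordinate in (\ref{gauss}), with $b=NK^2$,
$\tau^2=\sigma_j^2/s$ and $y=\langle\theta_0,\varphi_j\rangle$. Since
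$N/s=s^\alpha$,
\[
2E(-\log D)\le\sum_{j\ge1}\log\big(1+C(s/j)^\alpha\big)+s\|\theta_0\|_\HH^2
\le s\int_0^\infty\log(1+Cx^{-\alpha})\,dx+sU^2 .
\]
The integral is finite because $\alpha>1$.
\end{proof}

We can now prove (\ref{mse}). By Fernique's theorem \cite{Bo98} there is $a>0$
such that $F=\int e^{a\|A\theta'\|^2}d\Pi'(\theta')$ is finite. Define
\[
\Psi(\theta)=e^{as\|A\theta\|^2}+e^{-R(\theta)},\qquad
m=E^\Pi[\Psi|Z^{(N)}]\ge1 .
\]
Then $Dm=\int e^{as\|A\theta\|^2}e^{R(\theta)}d\Pi(\theta)+1$ has expectation
$F+1$. Jensen's inequality and Lemma \ref{lem:evid} give
\[
E\log m=E\log(Dm)+E(-\log D)\le\log(F+1)+Cs\le Cs .
\]
Both $\log m$ and $\Gamma$ are non-negative. By Markov's inequality there is
therefore $L=L(\delta)\ge1$ such that the event
\[
m\le e^{Ls},\qquad \Gamma\le L\sqrt N
\]
has probability at least $1-\delta$. We work on this event, and let constants
depend on $L$. For $\theta\in\DA$ put $y=y(\theta)=e^{-2Ls}\Psi(\theta)$, so that
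\begin{equation}\label{basic}
\max\big\{as\|A\theta\|^2,\,-R(\theta)\big\}\le\log\Psi(\theta)=2Ls+\log y .
\end{equation}

Suppose first that $y\le1$. Then $\|A\theta\|^2\le2L/a$, and so
$\|w_\theta\|_\F\le C$ by (\ref{Fbd}). Lemma \ref{lem:lln}, (\ref{basic}) and
$s\le\sqrt N$ give
\[
\frac N2d(\theta)^2\le-R(\theta)+C\Gamma\le2Ls+CL\sqrt N\le C\sqrt N .
\]
Hence some $t\in[0,T]$ satisfies $\|w_\theta(t)\|\le2\pi d(\theta)\le CN^{-1/4}$.
Theorem \ref{thm:stab}C) now yields $\|\theta-\theta_0\|\le C/\log N$ for
$N\ge N_0$.

If instead $y>1$, then (\ref{basic}) gives $\|A\theta\|^2\le(2L+y)/a$, and so
$\|\theta-\theta_0\|^2\le Cy$. In both cases
\[
\|\theta-\theta_0\|^2\le\frac{C}{(\log N)^2}+Cy(\theta).
\]
Integrate against the posterior. Since
$E^\Pi[y|Z^{(N)}]=e^{-2Ls}m\le e^{-s}\le C/(\log N)^2$, this proves (\ref{mse}).

Finally, (\ref{lip}) holds for all $\theta\in V$, so it is enough to prove
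(\ref{contr}) and (\ref{mean}) for the initial conditions. The first follows
from (\ref{mse}) by Markov's inequality under the posterior. The second follows
from $\|\bar\theta_N-\theta_0\|^2\le E^\Pi[\|\theta-\theta_0\|^2|Z^{(N)}]$.
\hfill$\square$

\subsection{Proof of Proposition \ref{prop:fwd}}

A) Pair (\ref{ns}) with $Au$. By (\ref{orth}) and Young's inequality,
\[
\frac{d}{dt}\|u\|_V^2+2\nu\|Au\|^2=2\langle f,Au\rangle
\le\frac{\|f\|^2}{\nu}+\nu\|Au\|^2 ,
\]
which integrates to (\ref{enst}).

\smallskip
B) Pair (\ref{diff}) with $w$. The term containing $u=u_\theta$ vanishes by
(\ref{orth}), and (\ref{bil}) gives
\[
\frac12\frac{d}{dt}\|w\|^2\le-\nu\|w\|_V^2+c_0\|Av\|\,\|w\|_V\|w\|
\le\frac{c_0^2}{4\nu}\|Av\|^2\|w\|^2 .
\]
Now use Gronwall's inequality, and (\ref{enst}) for $v=u_{\theta_0}$.

\smallskip
C) Let $w\in\F$ and $h_j=\dot w_j+\nu\lambda_jw_j$. Then
$w_j(t)=e^{-\nu\lambda_jt}w_j(0)+\int_0^te^{-\nu\lambda_j(t-r)}h_j(r)\,dr$. Two
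applications of the Cauchy-Schwarz inequality give
\[
\sum_j\sup_t|w_j(t)|
\le\sum_j\Big(|w_j(0)|+\frac{\|h_j\|_{L^2(0,T)}}{\sqrt{2\nu\lambda_j}}\Big)
\le\Big(\sum_j\big(\lambda_j^{-2}+(2\nu)^{-1}\lambda_j^{-3/2}\big)\Big)^{1/2}
\|w\|_\F .
\]
Since $\lambda_j\simeq j$ and $|e_j|\le1$, this proves uniform convergence and
the first bound in (\ref{Fbd}).

For the second bound, let $u\in\DA$ and $b=(u\cdot\nabla)u$. The projection $P$
is a bounded Fourier multiplier that removes the mean, and the Sobolev imbedding
$H^{1/2}\subset L^4$ has the dual form $L^{4/3}\subset H^{-1/2}$. Thus
\begin{align*}
\|A^{1/4}B(u,u)\|&\le C\|\nabla b\|_{H^{-1/2}}\le C\|\nabla b\|_{L^{4/3}}\\
&\le C\big(\|\nabla u\|_{L^2}\|\nabla u\|_{L^4}
+\|u\|_{L^4}\|\nabla^2u\|_{L^2}\big)\le C\|u\|_V\|Au\| .
\end{align*}
For $u=u_\theta$ we have $\dot u+\nu Au=f-B(u,u)$. Hence (\ref{Fnorm}) and
(\ref{enst}) give
\[
\|u_\theta\|_\F\le\|A\theta\|+\sqrt T\|f\|_V
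+C\sup_{t\le T}\|u(t)\|_V\Big(\int_0^T\|Au\|^2dt\Big)^{1/2}
\le C(1+\|A\theta\|^2).
\tag*{$\square$}
\]

\end{document}
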